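# Douglas–Rachford splitting can learn its own metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** The speed of Douglas–Rachford splitting and ADMM depends on a stepsize or, more generally, on a metric. Variable-stepsize theory says when changing the metric preserves convergence, but not how to find a good one. We give a relocated Douglas–Rachford method, with a closed-form metric update, that competes with the best fixed metric for general maximally monotone operators. Suppose some $m\times m$ metric with spectrum in $[1/R,R]$ satisfies an error bound with constant $\kappa$. Knowing neither that metric nor $\kappa$, the method reduces the residual from $\rho$ to $\varepsilon$ in
$$O\big(\kappa\Lambda\,(\log(\rho/\varepsilon)+m\log(2mR))\big)$$
steps. Here $\Lambda=O(1)$ for a scalar stepsize, and $\Lambda=O(\log(2mR))$ for diagonal, block-diagonal or full metrics. We also show that the standard adaptive rule, residual balancing, diverges exponentially on the problem of intersecting two lines in the plane.

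## 1. Introduction

Let $A,B$ be maximally monotone operators on a real Hilbert space. The Douglas–Rachford (DR) method solves $0\in Az+Bz$ with any fixed stepsize, and in any fixed metric [15]. ADMM is a special case, in which the metric corresponds to the penalty parameters [9]. A poor choice can make the method arbitrarily slow. The question behind variable-stepsize DR is therefore:

> Can the method choose its metric while it runs, and be provably about as fast as if it had been given the best one?

### Previous results

*Convergence with variable parameters.* He, Yang and Wang [11] and Lorenz and Tran-Dinh [17] prove convergence when the stepsize changes are summable. Lorenz, Marquardt and Naldi [16] treat variable preconditioners; see also [14] for diagonal penalties. Our starting point is the framework of Atenas, Bauschke, Dao and Tam [3], extended in [4], which *relocates* the iterate whenever the stepsize changes. These results do not compare the speed of the method with that of the best parameter.

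*Offline selection.* Suppose $A=\nabla f$, where $f$ is smooth and strongly convex with condition number $K$ in the chosen metric. Giselsson and Boyd [10] obtain the tight contraction factor $(\sqrt K-1)/(\sqrt K+1)$. They choose the metric in advance, from known curvature bounds.

*Online selection.* Xiao and Razaviyayn [22] adapt a scalar penalty by online gradient descent. They prove regret bounds for surrogate losses, and sublinear residual decay assuming bounded iterates. Zhang, Gao and Udell [23] learn a matrix that multiplies the fixed-point residual. They keep the resolvents fixed and require a minimization problem with one smooth, twice differentiable term. For gradient descent on $\mathbb R^m$, Kunstner et al. [13] match the best diagonal preconditioner up to a factor of order $\sqrt m$.

We know of no earlier method that provably competes with the best DR metric for general monotone inclusions. Even for a scalar penalty, Jang, Sun, Yin and Ryu [12] wrote in 2026 that a fully adaptive rule with a global convergence guarantee for general ADMM "is still unavailable".

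### What is new

1. **Theorem 1**, the main result, gives the bound in the abstract. It assumes no smoothness, strong monotonicity or underlying objective function. A grid search over diagonal metrics has exponentially many candidates in $m$. Our start-up cost is nearly linear in $m$, and our rate loses only a logarithmic factor.
2. **Theorem 2** gives a version that converges weakly on every solvable problem and competes with the best *local* metric.
3. **Theorem 3** treats scalar stepsizes with non-unique solutions, losing only an absolute constant in the rate.
4. **Theorem 4** shows that residual balancing [6, §3.4.1] can diverge even though its stepsizes stay in a compact subset of $(0,\infty)$.

### Ideas used

Relocation comes from [3, 17]. Our inner loop approximates a proximal point step [21], and restarting under an error bound is familiar from [2]. The pattern "make progress or improve the preconditioner" appears in [8, 13]. Trace–determinant arguments come from quasi-Newton theory [7]. Our metric is a matrix geometric mean, as in Nesterov–Todd scaling [19], and resembles the displacement-ratio heuristic of [1].

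The new step is to learn the primal and dual weights *independently*, although DR requires them to be inverse to each other. The error bound is linear in these weights. Running DR in a suitable geometric mean either makes progress or produces a linear inequality separating the current weights from all good ones.

## 2. Setting

### Metrics

Let $X=X_1\times\dots\times X_m$ be a product of real Hilbert spaces. Fix a partition of $\{1,\dots,m\}$ into groups, with $X_i=X_j$ whenever $i,j$ belong to the same group.

A **metric** is a symmetric positive definite $m\times m$ matrix $M$ that is block diagonal for this partition. It acts on $X$ by $(Mx)_i=\sum_jM_{ij}x_j$. The main cases are:

- $m=1$: a scalar stepsize;
- singleton groups: one stepsize per block or coordinate;
- one group, with $X=\mathbb R^m$: all positive definite matrices.

Define $G(x)_{ij}=\langle x_i,x_j\rangle$ if $i,j$ are in the same group, and $G(x)_{ij}=0$ otherwise. Then $G(x)\succeq0$ and
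$$\|x\|_M^2:=\langle Mx,x\rangle=\operatorname{tr}(MG(x)).$$
For $v=(v_1,v_2)\in X^2$, put $G(v)=\operatorname{diag}(G(v_1),G(v_2))$. For metrics $P,Q,\Gamma$ and $V=\operatorname{diag}(P,Q)$, put
$$|v|_V^2=\|v_1\|_{P^{-1}}^2+\|v_2\|_{Q^{-1}}^2=\operatorname{tr}(V^{-1}G(v)),\qquad |v|_\Gamma^2=\|v_1\|_{\Gamma^{-1}}^2+\|v_2\|_\Gamma^2 .$$
We write $|v|$ for the usual norm on $X^2$.

### Certificates and DR steps

Throughout, $A,B$ are maximally monotone on $X$, and the primal–dual solution set
$$\mathcal K=\{(z,a):a\in Az,\ -a\in Bz\}$$
is nonempty. A **certificate** is a tuple $c=(z,a,y,b)$ with $a\in Az$ and $b\in By$. Its *position* and *residual* are
$$u(c)=(z,a),\qquad r(c)=(z-y,\ a+b).$$
If $r(c)=0$, then $u(c)\in\mathcal K$.

For a metric $\Gamma$, let $J_{\Gamma A}=(\mathrm{Id}+\Gamma A)^{-1}$. One **DR step** at $x\in X$ computes
$$z=J_{\Gamma A}x,\quad a=\Gamma^{-1}(x-z),\quad y=J_{\Gamma B}(z-\Gamma a),\quad b=\Gamma^{-1}(z-y)-a .$$
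It yields the point $T_\Gamma x=x-z+y$ and the certificate $c_\Gamma(x)=(z,a,y,b)$, with
$$r(c_\Gamma(x))=(w,\Gamma^{-1}w),\qquad w=x-T_\Gamma x. \tag{1}$$

The operators $\Gamma A,\Gamma B$ are maximally monotone for the inner product $\langle\Gamma^{-1}\cdot,\cdot\rangle$. By standard DR theory [5, Ch. 26], $2T_\Gamma-\mathrm{Id}$ and $T_\Gamma$ are nonexpansive in $\|\cdot\|_{\Gamma^{-1}}$, and
$$\operatorname{Fix}T_\Gamma=\{z+\Gamma a:(z,a)\in\mathcal K\}.$$

If $\Delta=(\Delta_1,\Delta_2)$ is a difference of two points of the graph of $A$, then $\langle\Delta_1,\Delta_2\rangle\ge0$. Expanding the square gives
$$|\Delta|_\Gamma\le\|\Delta_1+\Gamma\Delta_2\|_{\Gamma^{-1}}\le\sqrt2\,|\Delta|_\Gamma. \tag{2}$$

To continue from a certificate in a new metric $\Gamma$, we start at $x=z+\Gamma a$. For scalar stepsizes, this is the relocator of [3].

**Lemma 2.1.** *Let $c=(z,a,y,b)$ be a certificate and $x=z+\Gamma a$. Then $u(c_\Gamma(x))=u(c)$ and $\|x-T_\Gamma x\|_{\Gamma^{-1}}\le|r(c)|_\Gamma$.*

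*Proof.* Write $r(c)=(p,d)$ and $w=x-T_\Gamma x$. Since $a\in Az$, we have $c_\Gamma(x)=(z,a,z-w,\Gamma^{-1}w-a)$. Monotonicity of $B$ gives $\langle p-w,\Gamma^{-1}(w-\Gamma d)\rangle\ge0$. In the norm $\|\cdot\|_{\Gamma^{-1}}$, this says $\|w-\frac12(p+\Gamma d)\|\le\frac12\|p-\Gamma d\|$. In the same norm, the parallelogram law gives
$$\|w\|\le\tfrac12\big(\|p+\Gamma d\|+\|p-\Gamma d\|\big)\le\big(\|p\|^2+\|\Gamma d\|^2\big)^{1/2}=|r(c)|_\Gamma.\qquad\square$$

### The benchmark

We measure a metric $\Gamma$ by the constant $\kappa\ge1$ in the error bound
$$|u(c)-u^*|_\Gamma\le\kappa\,|r(c)|_\Gamma, \tag{EB}$$
where $u^*=(z^*,a^*)\in\mathcal K$ is fixed. On every instance, the best such constant bounds from below the halving time of DR in the metric $\Gamma$. This remains true if relaxation, averaging, anchoring and restarts are allowed.

**Proposition 2.2.** *Let $x^*=z^*+\Gamma a^*$ and $n\ge1$. Suppose that from every $x_0$ there is a sequence with*
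$$x_{k+1}\in\operatorname{conv}\{x_j,\ (2T_\Gamma-\mathrm{Id})x_j:j\le k\},\qquad \|x_n-x^*\|_{\Gamma^{-1}}\le\tfrac12\|x_0-x^*\|_{\Gamma^{-1}}.$$
*Then (EB) holds for all certificates with $\kappa=4n$.*

*Proof.* Use the norm $\|\cdot\|_{\Gamma^{-1}}$ and put $w=x_0-T_\Gamma x_0$. Nonexpansiveness gives
$$\|(2T_\Gamma-\mathrm{Id})x_j-x_0\|\le\|x_j-x_0\|+2\|w\|.$$
By induction, $\|x_n-x_0\|\le2n\|w\|$. Hence $\|x_0-x^*\|\le2\|x_n-x_0\|\le4n\|w\|$. Take $x_0=z+\Gamma a$ and apply (2) and Lemma 2.1. $\square$

## 3. The algorithm and the main theorem

The inputs are a certificate $c^\circ$, a tolerance $\varepsilon>0$ and a range $R\ge1$. One DR step from any point supplies $c^\circ$. Put
$$\rho=|r(c^\circ)|,\qquad U=(4mR)^3,$$
and assume $\rho>\varepsilon$.

**Algorithm.** For $t=1,2,4,\dots$, run the following *level*. Set $c=c^\circ$ and $V=I_{2m}$. While $\operatorname{tr}V\le U$, perform an *epoch*:

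1. Write $V=\operatorname{diag}(P,Q)$ and $u(c)=(z,a)$. Set
$$E=(P^{1/2}QP^{1/2})^{1/2},\qquad\Gamma=P^{1/2}E^{-1}P^{1/2},\qquad x_0=z+\Gamma a .$$
2. For $k=0,1,\dots$, use one DR step to compute
$$c_k=c_\Gamma(x_k),\qquad\Delta_k=u(c_k)-u(c),\qquad x_{k+1}=\frac{x_0+tT_\Gamma x_k}{1+t}.$$

The epoch ends at the first $k$ for which one of the following tests holds. They are checked in order.

**(a) Done.** If $|r(c_k)|\le\varepsilon$, return $c_k$.

**(b) Progress.** If $|r(c_k)|_V\le\frac12|r(c)|_V$, replace $c$ by $c_k$.

**(c) Stall.** If $t|r(c_k)|_V\le4|\Delta_k|_V$, put $D=G(\Delta_k)$ and $S=G(r(c))+G(r(c_k))$, and replace $V$ by
$$V^+=V+\frac{3D}{\operatorname{tr}(V^{-1}D)}-\frac{S}{2\operatorname{tr}(V^{-1}S)}+I. \tag{3}$$
Keep $c$, unless $|r(c)|_{V^+}>\rho$, in which case replace it by $c^\circ$.

The denominators in (3) are positive because test (a) has failed. For diagonal metrics, $\Gamma_{ii}=\sqrt{P_{ii}/Q_{ii}}$, and an update requires only block norms and $O(m)$ arithmetic operations.

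Put $\Lambda=6$ if $m=1$, and $\Lambda=6+\ln U$ if $m>1$.

**Theorem 1.** *The algorithm returns a certificate with residual norm at most $\varepsilon$ after at most*
$$4\,\bar t\,\Lambda\Big(\log_2\frac\rho\varepsilon+4m\log_2U\Big) \tag{4}$$
*DR steps, where either of the following values of $\bar t$ may be used.*

*(i) On every problem, $\bar t=\max\{1,8\delta/\varepsilon\}$, where $\delta=\operatorname{dist}(z^\circ+a^\circ,\operatorname{Fix}T_I)$ and $(z^\circ,a^\circ)=u(c^\circ)$.*

*(ii) $\bar t=31\kappa$, provided that some metric $\Gamma_*$ with $R^{-1}I\preceq\Gamma_*\preceq RI$ satisfies (EB) with constant $\kappa$ for all certificates with $\varepsilon<|r(c)|\le2U\rho$.*

*There are at most $2+\log_2\bar t$ levels, and each uses at most $2m\log_2U$ metrics.*

The range enters (4) only through $\log R$, so it can be chosen generously. Under (ii), the bound on the number of metric changes is independent of $\varepsilon$. This matters when each change requires a matrix factorization.

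## 4. Proof of Theorem 1

### One epoch

The DR operator need not be nonexpansive in the norm used by the tests. The next lemma shows that this mismatch costs only a logarithm.

**Lemma 4.1.** *Consider an epoch with arbitrary metrics $P,Q$ and $t\ge1$. Let $\chi=\lambda_{\max}(E)/\lambda_{\min}(E)$. The epoch takes at most $t(6+\ln\chi)$ DR steps. For every $k$,*
$$|r(c_k)|_V\le\sqrt{2\chi}\,|r(c)|_V,\qquad|\Delta_k|_V\le t\sqrt\chi\,|r(c)|_V, \tag{5}$$
*and, for every $x^*\in\operatorname{Fix}T_\Gamma$,*
$$\|x_k-x^*\|_{\Gamma^{-1}}\le\|x_0-x^*\|_{\Gamma^{-1}}. \tag{6}$$

*Proof.* The definition of $\Gamma$ gives
$$\Gamma P^{-1}\Gamma=Q^{-1},\qquad\lambda_{\min}(E)P^{-1}\preceq\Gamma^{-1}\preceq\lambda_{\max}(E)P^{-1}. \tag{7}$$
By the first identity,
$$|v|_V^2=\|v_1\|_{P^{-1}}^2+\|\Gamma v_2\|_{P^{-1}}^2,\qquad|v|_\Gamma^2=\|v_1\|_{\Gamma^{-1}}^2+\|\Gamma v_2\|_{\Gamma^{-1}}^2 .$$
Consequently,
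$$\lambda_{\min}(E)|v|_V^2\le|v|_\Gamma^2\le\lambda_{\max}(E)|v|_V^2. \tag{8}$$
Put $w_k=x_k-T_\Gamma x_k$. From (1) and $x_k-x_0=(\Delta_k)_1+\Gamma(\Delta_k)_2$, we also obtain
$$|r(c_k)|_V=\sqrt2\,\|w_k\|_{P^{-1}},\qquad\|x_k-x_0\|_{P^{-1}}\le\sqrt2\,|\Delta_k|_V. \tag{9}$$

The map $x\mapsto(x_0+tT_\Gamma x)/(1+t)$ is a contraction in $\|\cdot\|_{\Gamma^{-1}}$ with factor $q=t/(1+t)$. Define
$$h_k=(1+t)(x_{k+1}-x_k)=x_0-x_k-tw_k .$$
Since $h_0=-tw_0$, contraction and summation give
$$\|h_k\|_{\Gamma^{-1}}\le tq^k\|w_0\|_{\Gamma^{-1}},\qquad\|x_k-x_0\|_{\Gamma^{-1}}\le t(1-q^k)\|w_0\|_{\Gamma^{-1}} .$$
Adding these bounds shows that $\|w_k\|_{\Gamma^{-1}}\le\|w_0\|_{\Gamma^{-1}}$. Lemma 2.1 gives $\|w_0\|_{\Gamma^{-1}}\le|r(c)|_\Gamma$. Together with (2) and (7)–(9), these estimates prove (5) and
$$\|h_k\|_{P^{-1}}\le t\sqrt\chi\,q^k|r(c)|_V .$$

Suppose the epoch reaches $k=\lceil(1+t)\ln(6\sqrt\chi)\rceil$. Then $\sqrt\chi\,q^k\le1/6$. If test (b) fails, then $|r(c)|_V<2|r(c_k)|_V$, so
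$$\sqrt2\,|\Delta_k|_V\ge t\|w_k\|_{P^{-1}}-\|h_k\|_{P^{-1}}\ge t\Big(\frac1{\sqrt2}-\frac13\Big)|r(c_k)|_V .$$
As $\frac12-\frac1{3\sqrt2}>\frac14$, the inequality in test (c) holds. The epoch therefore takes at most
$$k+1\le2+2t\ln(6\sqrt\chi)\le t(6+\ln\chi)$$
steps. Finally, (6) follows by induction from nonexpansiveness of $T_\Gamma$. $\square$

### One update

**Lemma 4.2.** *Every update (3) satisfies*
$$V^+\succeq\tfrac12V+I,\qquad\det V^+\ge2\det V. \tag{10}$$
*Suppose also that $c$ and $c_k$ satisfy (EB) in the metric $\Gamma_*$, and that $t\ge31\kappa$. Then, with $W=\operatorname{diag}(\Gamma_*^{-1},\Gamma_*)$,*
$$\operatorname{tr}(WV^+)\le\operatorname{tr}(WV)+\operatorname{tr}W. \tag{11}$$

*Proof.* The matrices
$$\hat D=\frac{V^{-1/2}DV^{-1/2}}{\operatorname{tr}(V^{-1}D)},\qquad\hat S=\frac{V^{-1/2}SV^{-1/2}}{\operatorname{tr}(V^{-1}S)}$$
are positive semidefinite with trace one. Thus $M=I-\hat S/2$ satisfies $I/2\preceq M\preceq I$ and
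$$\det M=\prod_i\big(1-\lambda_i(\hat S)/2\big)\ge\tfrac12 .$$
Using $\det(I+Y)\ge1+\operatorname{tr}Y$ for $Y\succeq0$, we get
$$\det(M+3\hat D)\ge\det M\,\big(1+3\operatorname{tr}(M^{-1}\hat D)\big)\ge2 .$$
Since $V^+=V^{1/2}(M+3\hat D)V^{1/2}+I$, this proves (10).

For (11), apply (EB) to both certificates:
$$\operatorname{tr}(WD)=|\Delta_k|_{\Gamma_*}^2\le2\kappa^2\big(|r(c)|_{\Gamma_*}^2+|r(c_k)|_{\Gamma_*}^2\big)=2\kappa^2\operatorname{tr}(WS).$$
Since test (b) failed and test (c) holds,
$$\operatorname{tr}(V^{-1}S)\le5|r(c_k)|_V^2\le\frac{80}{t^2}\operatorname{tr}(V^{-1}D).$$
Therefore
$$\frac{3\operatorname{tr}(WD)}{\operatorname{tr}(V^{-1}D)}\le\frac{480\kappa^2}{t^2}\,\frac{\operatorname{tr}(WS)}{\operatorname{tr}(V^{-1}S)}\le\frac{\operatorname{tr}(WS)}{2\operatorname{tr}(V^{-1}S)} .$$
Multiplying (3) by $W$ and taking traces gives (11). $\square$

### The cost of a level

At the start of every epoch,
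$$I\preceq V\preceq UI,\qquad|r(c)|>\varepsilon,\qquad|r(c)|_V\le\rho .$$
These follow from (10), the loop condition, test (a) and the reset in (c). Hence $I\preceq E\preceq UI$ and $\chi\le U$. When $m=1$, we have $\chi=1$. By Lemma 4.1, each epoch takes at most $t\Lambda$ steps. Since $|v|\le\sqrt U|v|_V$, (5) also gives
$$|r(c)|\le2U\rho,\qquad|r(c_k)|\le2U\rho,\qquad|\Delta_k|\le tU\rho. \tag{12}$$

Let $n_s$ and $n_p$ count the stalls and progress epochs completed so far in the level. At the start of an epoch, (10) and the arithmetic–geometric mean inequality give $2^{n_s}\le\det V\le(U/(2m))^{2m}$. Thus
$$n_s\le2m\log_2U-2. \tag{13}$$

A progress epoch divides $|r(c)|_V^2$ by at least four. By (10), a stall at most doubles it, and a reset only decreases it. So, at the start of an epoch,
$$\varepsilon^2<|r(c)|^2\le U\,2^{n_s}4^{-n_p}\rho^2 .$$
This gives $n_p<\log_2(\rho/\varepsilon)+\frac12(n_s+\log_2U)$. Combined with (13), it shows that a level has at most
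$$\log_2(\rho/\varepsilon)+4m\log_2U \tag{14}$$
epochs.

### A level with $t\ge\bar t$ returns

By (14), it suffices to show that $\operatorname{tr}V$ never exceeds $U$ in such a level.

*Case (i).* Until the first stall, $V=I$ and $\Gamma=I$, and each epoch starts where the previous one ended. By (6) and (2), $|\Delta_k|\le2\delta$. A stall would require
$$t\varepsilon<t|r(c_k)|\le4|\Delta_k|\le8\delta,$$
which is impossible. So $V$ remains $I$.

*Case (ii).* By (12) and test (a), the error bound applies to both certificates at every stall. Thus (11) gives $\operatorname{tr}(WV)\le(1+n_s)\operatorname{tr}W$ throughout the level. By (13), $1+n_s\le2m\log_2U$ even after the last update. Since $R^{-1}I\preceq W\preceq RI$,
$$\operatorname{tr}V\le R\operatorname{tr}(WV)\le4m^2R^2\log_2U=12m^2R^2\log_2(4mR)\le48(mR)^3<U .$$

In either case, the last level has $t<2\bar t$. The values of $t$ used therefore sum to less than $4\bar t$. Multiplying by $\Lambda$ and by (14) proves (4). The bound on the number of metrics follows from (13). $\blacksquare$

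## 5. Global convergence and local rates

For nonsmooth problems, (EB) often holds only near the solution. Repeating the algorithm exploits such a local bound.

Start from a certificate $c^0$. For $s=0,1,\dots$, stop if $r(c^s)=0$. Otherwise perform the following *stage*.

- Run the algorithm from $c^s$ with tolerance $U^{-m}|r(c^s)|$, using only the levels $t\le2^s$.
- If it does not return, iterate $T_I$ from $z^s+a^s$, where $(z^s,a^s)=u(c^s)$, until a certificate meets that tolerance.

Call the resulting certificate $c^{s+1}$. Each stage is finite, because the residuals of ordinary DR tend to zero.

**Theorem 2.** *Either this process stops at a solution, or $u(c^s)$ converges weakly to a point of $\mathcal K$.*

*Suppose in addition that a metric with spectrum in $[1/R,R]$ satisfies (EB) with constant $\kappa$ for all certificates with sufficiently small residual. Then the number $N(\varepsilon)$ of DR steps needed to reach residual norm $\varepsilon$ satisfies*
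$$\limsup_{\varepsilon\downarrow0}\frac{N(\varepsilon)}{\log_2(1/\varepsilon)}\le620\,\kappa\Lambda .$$

*Proof.* Assume the process does not stop. Write $c^s=(z^s,a^s,y^s,b^s)$, $x^s=z^s+a^s$ and $\rho_s=|r(c^s)|$. Then $\rho_s\le U^{-ms}\rho_0$.

If the algorithm returns in stage $s$, then (12) and (14) give
$$|u(c^{s+1})-u(c^s)|\le(5m\log_2U)\,2^sU\rho_s .$$
These bounds are summable because $U\ge64$. In every other stage, $x^{s+1}$ is an iterate of $x^s$ under $T_I$. It follows that $\|x^s-x^*\|$ converges for every $x^*\in\operatorname{Fix}T_I$. By (2), $u(c^s)$ is bounded.

The operator $(z,b)\mapsto(Az+b)\times(B^{-1}b-z)$ is maximally monotone, being the sum of $A\times B^{-1}$ and a bounded skew operator. Its graph is therefore sequentially weak–strong closed [5, 20.38 and 25.5]. Its value at $(z^s,b^s)$ contains $(a^s+b^s,\,y^s-z^s)$, which tends to zero. Hence every weak cluster point of $u(c^s)$ lies in $\mathcal K$.

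By Opial's lemma, $x^s$ converges weakly to some $\bar x\in\operatorname{Fix}T_I$. The only possible weak cluster point of $u(c^s)$ is then $(J_A\bar x,\ \bar x-J_A\bar x)$. This proves weak convergence.

Under the local error bound, Theorem 1(ii) applies for all large $s$, and eventually $2^s\ge62\kappa$. Each such stage takes at most $620\kappa\Lambda\,m\log_2U$ steps and divides the residual norm by at least $U^m$. $\blacksquare$

### Three consequences

**The Giselsson–Boyd rate without curvature information.** Let $A=\nabla f$, and let $B$ be arbitrary. Suppose $f$ is $K^{-1/2}$-strongly convex and $K^{1/2}$-smooth in the norm $\|\cdot\|_{\Gamma_*^{-1}}$. Any metric in which $f$ has condition number $K$ can be scaled to this form.

Write $e=(e_1,e_2)=u(c)-u^*$ and $r=r(c)=(p,d)$. The standard inequality for smooth strongly convex functions [18, Theorem 2.1.12] gives
$$\langle e_1,e_2\rangle\ge\frac{|e|_{\Gamma_*}^2}{K^{1/2}+K^{-1/2}} .$$
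Monotonicity of $B$ gives $\langle e_1-p,\,d-e_2\rangle\ge0$. Therefore
$$\frac{|e|_{\Gamma_*}^2}{2\sqrt K}\le\langle e_1,d\rangle+\langle p,e_2\rangle-\langle p,d\rangle\le|e|_{\Gamma_*}|r|_{\Gamma_*}+\tfrac12|r|_{\Gamma_*}^2 .$$
Distinguishing whether $|e|_{\Gamma_*}\le|r|_{\Gamma_*}$ proves (EB) with $\kappa=3\sqrt K$. Up to the factor $\Lambda$ and the start-up term, Theorem 1 thus attains the $\sqrt K$ complexity of [10] for the best metric in the range.

**One stepsize per operator.** For $0\in\sum_{i=1}^mA_iz$, take $A=A_1\times\dots\times A_m$, and let $B$ be the normal cone of the diagonal. With $\Gamma=\operatorname{diag}(\gamma_i)$, a DR step evaluates each $J_{\gamma_iA_i}$ once and takes an average with weights proportional to $1/\gamma_i$. Theorem 1 competes with the best vector $(\gamma_1,\dots,\gamma_m)$, with no dependence on the dimension of the underlying space.

**An unbounded gain over scalar stepsizes.** Consider the linear program $\min\{g^\top z:Mz=h,\ z\ge0\}$ in $\mathbb R^m$. Take $A=g+N_{\{z:Mz=h\}}$ and $B=N_{\mathbb R^m_+}$. Suppose it has an optimal basis $\mathsf B$, with complement $\mathsf N$, such that $z^*_{\mathsf B}>0$ and the reduced costs satisfy $a^*_{\mathsf N}>0$. The primal–dual solution is then unique. Put $H=M_{\mathsf B}^{-1}M_{\mathsf N}$.

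Polyhedral multifunctions are locally upper Lipschitz [20], so certificates with small residual are close to $(z^*,a^*,z^*,-a^*)$. They therefore have $y_{\mathsf N}=0$ and $b_{\mathsf B}=0$. With $r(c)=(p,d)$ and basic coordinates listed first, this gives
$$z-z^*=(-Hp_{\mathsf N},\ p_{\mathsf N}),\qquad a-a^*=(d_{\mathsf B},\ H^\top d_{\mathsf B}).$$
For $\beta=\max\{1,\|H\|\}$ and $\Gamma_*=\operatorname{diag}(\beta I_{\mathsf B},\beta^{-1}I_{\mathsf N})$, we obtain
$$|u(c)-u^*|_{\Gamma_*}^2\le2\beta\big(\|p_{\mathsf N}\|^2+\|d_{\mathsf B}\|^2\big)\le2|r(c)|_{\Gamma_*}^2 .$$
If $R\ge\beta$, Theorem 2 therefore gives $O(\log(2mR))$ steps per bit of accuracy, asymptotically.

In contrast, every scalar stepsize has local constant $\kappa\ge\|H\|$. To see this, take $a=a^*$, $b=-a^*$ and $y=(z_{\mathsf B},0)$, with $z_{\mathsf N}$ a small multiple of a top right singular vector of $H$.

## 6. Scalar stepsizes with non-unique solutions

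If (EB) holds for all small residuals, then $\mathcal K$ is a singleton. For $m=1$, this restriction can be removed by a sweep.

Modify the algorithm to use $V=\operatorname{diag}(\gamma,1/\gamma)$, so that $\Gamma=\gamma$ and $|\cdot|_V=|\cdot|_\gamma$. Start each level with $\gamma=1/R$. At a stall, double $\gamma$ and keep $c$. End the level when $\gamma>R$.

**Theorem 3.** *Suppose that, for some $\gamma_*\in[1/R,R]$ and $\kappa\ge1$,*
$$\inf_{u^*\in\mathcal K}|u(c)-u^*|_{\gamma_*}\le\kappa|r(c)|_{\gamma_*}\qquad\text{whenever }\varepsilon<|r(c)|\le R^2\rho .$$
*Then the modified algorithm returns within $1104\,\kappa\,(\log_2(\rho/\varepsilon)+4\log_2R+1)$ DR steps.*

*Proof.* Doubling $\gamma$ at most doubles $|\cdot|_\gamma^2$. At the start of an epoch, $2^{n_s}\le R^2$, so
$$\varepsilon^2<|r(c)|^2\le R|r(c)|_\gamma^2\le R^2\,2^{n_s}4^{-n_p}\rho^2\le R^44^{-n_p}\rho^2 .$$
Thus the hypothesis applies to $c$, and a level has at most $\log_2(\rho/\varepsilon)+4\log_2R+1$ epochs. Each takes at most $6t$ steps by Lemma 4.1.

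A level that does not return must stall at some $\gamma\in(\gamma_*/2,\gamma_*]$. At this stepsize, the error bound holds with constant $2\kappa$. At that stall, (2) and (6) give
$$\tfrac t2|r(c)|_\gamma<4|\Delta_k|_\gamma\le8\inf_{x^*\in\operatorname{Fix}T_\gamma}\|x_0-x^*\|_{\gamma^{-1}}\le16\sqrt2\,\kappa|r(c)|_\gamma .$$
Hence every level with $t\ge46\kappa$ returns. The values of $t$ used sum to less than $184\kappa$, which gives the bound. $\blacksquare$

## 7. Residual balancing diverges

For $A=\partial f$ and $B=\partial g$, ADMM for $\min\{g(y)+f(z):y=z\}$ with penalty $1/\gamma$ is
$$y'=J_{\gamma B}(z-\gamma a),\qquad z'=J_{\gamma A}(y'+\gamma a),\qquad a'=a+(y'-z')/\gamma .$$
With varying $\gamma$, this is exactly the relocated DR method of [3], written in the variables $(z,a)$.

Residual balancing [6, §3.4.1] compares $r_p=\|y'-z'\|$ with $r_d=\|z'-z\|/\gamma$ and sets
$$\gamma'=\begin{cases}\gamma/\tau&\text{if }r_p>\mu r_d,\\ \tau\gamma&\text{if }r_d>\mu r_p,\\ \gamma&\text{otherwise.}\end{cases}$$
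The customary values are $\mu=10$ and $\tau=2$. Known convergence guarantees eventually freeze $\gamma$ or force its changes to be summable [6, 11]. Such a safeguard cannot be omitted.

**Theorem 4.** *Fix $\mu,\tau>1$. Let $f$ and $g$ be the indicator functions of the lines spanned by $(1,0)$ and $(\cos\theta,\sin\theta)$. Start residual balancing at $z_0=(1,0)$, $a_0=0$, $\gamma_0=1$. For every sufficiently small $\theta>0$, there are $C>0$ and $q>1$ such that, for all $n$,*
$$|(z_n,a_n)|\ge Cq^n,\qquad\frac{\tan\theta}{3\tau}\le\gamma_n\le\frac{3\tau}{\tan\theta}.$$

*Proof.* Put $\omega=\tan\theta$. The iterates have the form $z=(\zeta,0)$, $a=(0,\alpha)$. Computing the two projections gives
$$\zeta'=\cos^2\theta\,(\zeta-\omega\gamma\alpha)=\zeta-\omega\gamma\alpha',\qquad\alpha'=\cos^2\theta\,(\alpha+\omega\zeta/\gamma)=\alpha+\omega\zeta'/\gamma. \tag{15}$$
Thus $r_p=\omega|\zeta'|$ and $r_d=\omega|\alpha'|$. The iteration, including the stepsize rule, commutes with
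$$\Sigma(\zeta,\alpha,\gamma)=(\alpha,-\zeta,1/\gamma).$$

Call a state *good* if
$$\zeta>0,\qquad-\zeta/\mu<\alpha\le0,\qquad1\le\gamma\le3/\omega .$$
The initial state is good. We show that from any good state, within $J=\lfloor\theta^{-1/2}\rfloor$ steps, the iteration reaches a state whose image under $\Sigma$ is good, with first coordinate larger by a factor of at least $\sqrt\mu$.

Index time from the good state and put $\sigma_j=\alpha_j/\zeta_j$. Let $j_1$ be the first index with $\sigma_j\ge1/\mu$, and $j_2$ the first with $\sigma_j>\mu$. Implied constants below depend only on $\mu$ and $\tau$.

*Step 1: $\zeta$ barely decreases.* Suppose that $j<J$ and
$$\zeta_j>0,\qquad-1/\mu<\sigma_j\le\mu,\qquad\gamma_j\sigma_j\le\tan(j\theta).$$
These conditions hold at $j=0$. By (15), for small $\theta$,
$$\frac{\zeta_{j+1}}{\zeta_j}\ge\cos\theta\,\frac{\cos((j+1)\theta)}{\cos(j\theta)}\ge\frac12,\qquad\gamma_j\sigma_{j+1}=\tan\big(\arctan(\gamma_j\sigma_j)+\theta\big).$$
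Hence $\sigma_{j+1}>\sigma_j$ and $\gamma_j\sigma_{j+1}\le\tan((j+1)\theta)$. If $\sigma_{j+1}\le\mu$, then $\gamma_{j+1}\le\gamma_j$, so the three conditions persist. For $1\le j\le\min\{j_2,J\}$, we conclude that
$$\zeta_j\ge\zeta_{j-1}/2,\qquad\zeta_j\ge(\cos\theta)^j\cos(j\theta)\,\zeta_0\ge\zeta_0/\sqrt\mu,\qquad\gamma_{j-1}\sigma_j\le\tan(j\theta). \tag{16}$$

*Step 2: the stepsize falls.* For $1\le j<j_1$ with $j\le J$, we have $|\sigma_j|<1/\mu$, so $\gamma_j=\gamma_{j-1}/\tau$. By (15) and (16),
$$\frac\omega{\gamma_{j-1}}=\sigma_j-\sigma_{j-1}\frac{\zeta_{j-1}}{\zeta_j}\le3 .$$
Thus $\tau^{j-1}=\gamma_0/\gamma_{j-1}\le9/\omega^2$. It follows that $j_1=O(\log(1/\theta))$, and in particular $j_1<J$.

Put $\bar\gamma=\gamma_{j_1-1}$. The last display gives $\bar\gamma\ge\omega/(3\tau)$; this is immediate if $j_1=1$. By (16),
$$\bar\gamma\le\mu\tan(j_1\theta)=O(\theta\log(1/\theta)).$$

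*Step 3: $\alpha$ overtakes $\zeta$.* For $j_1\le j<\min\{j_2,J\}$, the stepsize stays at $\bar\gamma$. Also $\zeta_{j+1}<\zeta_j$, because $\sigma_j>0$. Hence (15) gives $\sigma_{j+1}\ge\sigma_j+\omega/\bar\gamma$, and
$$j_2\le j_1+1+\mu\bar\gamma/\omega=O(\log(1/\theta)).$$
In particular, $j_2<J$ for small $\theta$.

At $j=j_2$, we have $\gamma_j=\tau\bar\gamma\in[\omega/3,1]$ and $\alpha_j>\mu\zeta_j\ge\sqrt\mu\,\zeta_0$. So $\Sigma(\zeta_j,\alpha_j,\gamma_j)$ is good, with the claimed growth.

The map $\Sigma$ preserves $\zeta^2+\alpha^2$, so we can repeat the argument indefinitely. Each phase lasts at most $J$ steps, and (16) bounds the norm from below within a phase. This proves exponential growth. Within each phase, either $\gamma$ or $1/\gamma$ stays in $[\omega/(3\tau),3/\omega]$, which gives the stepsize bounds. $\blacksquare$

In particular, the bounded-variation hypothesis of [3, 17] cannot be replaced by positive upper and lower bounds on the stepsizes.

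## 8. Limitations

Our method uses anchored steps and restarts, so it is more than a stepsize rule for the plain DR iteration. The bounds count exact resolvent evaluations, which must be available for the chosen family of metrics. The constants are not optimized, and we make no claim about numerical performance.

Two questions remain open for $m>1$, if the start-up cost is to stay polynomial in $m$ and $\log R$. Can the factor $\Lambda$ be made constant? Can the distance to one solution in (EB) be replaced by the distance to the solution set, as in Theorem 3?
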